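\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Se}{\mathcal{S}_{\exp}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\lb}{\mathrm{lb}}
\newcommand{\rb}{\mathrm{rb}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[The $b$-calculus as a groupoid calculus]
{The $b$-calculus as a groupoid calculus:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 58J40, 22A22; Secondary 47G30}
\keywords{$b$-calculus, manifolds with corners, groupoid actions,
Schwartz spaces}

\begin{abstract}
We give a short proof of Monthubert's theorem identifying Melrose's small
$b$-calculus with the pseudodifferential calculus of a groupoid, for corners
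of any codimension. The groupoid acts on the $b$-stretched product, which is
compact. This action replaces the composition theorem for $b$-operators used
in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a compact $n$-dimensional manifold with corners whose
hyperfaces $H_1,\dots,H_N$ are embedded. Thus $H_i$ is the zero set of a smooth
function $\rho_i\geq0$, and at each point the $\rho_i$ which vanish have
independent differentials. For a manifold with boundary, the $H_i$ are the
components of $\partial X$.

Melrose's small $b$-calculus $\Psi_b^m(X)$ consists of kernels on a blow-up
$X_b^2$ of $X^2$ which vanish to infinite order on its lateral faces $\lb$ and
$\rb$ (\cite{Me,MePi}). A second calculus comes from groupoids. Following Connes
\cite{Co}, Monthubert and Pierrot \cite{MP} and Nistor, Weinstein and Xu
\cite{NWX} attached a compactly supported calculus $I_c^m(G)$ to each
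longitudinally smooth groupoid $G$. In \cite{Mo1}, Monthubert constructed such
a groupoid $\Gamma=\Gamma(X)$ and a Schwartz space $\Sw(\Gamma)$, and showed
that the two calculi coincide (Theorem 4.1 there). The proof of that theorem
and the paragraph after it give the precise meaning:
\begin{equation}\label{main}
I_c^m(\Gamma)\subset\Psi_b^m(X)=I_c^m(\Gamma)+\Se(\Gamma)
\subset I_c^m(\Gamma)+\Sw(\Gamma).
\end{equation}
Here $I_c^m(\Gamma)$ consists of the $b$-kernels vanishing near $\lb\cup\rb$,
and $\Se(\Gamma)$ of the functions decreasing faster than every exponential.
In \cite{Mo1} the comparison is written out for a manifold with boundary.

We prove all of \eqref{main}, with corners. The original argument has a
geometric part, based on transversality and fiber products, which later work
has shortened. Its analytic part obtains the last inclusion from Melrose's
theorem that the small calculus is closed under composition. That theorem,
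usually proved with a triple stretched product and the push-forward theorem,
is the one deep ingredient, and we remove it.

The idea is that $\Gamma$ and $X_b^2$ are defined by the same equations
$\rho_i(x)=\lambda_i\rho_i(y)$, with $\lambda_i\in\,]0,\infty[$ for the first
and $\lambda_i\in[0,\infty]$ for the second. The group $]0,\infty[$ acts
smoothly on $[0,\infty]$ and fixes its ends, so $\Gamma$ acts smoothly on
$X_b^2$ and preserves $\lb\cup\rb$. The convolution formula therefore makes
sense on the compact space $X_b^2$, and the decay of a convolution product
follows from its vanishing on $\lb\cup\rb$. From the $b$-calculus and from
\cite{Mo1} we use only definitions.

Section 2 recalls the groupoid calculus. Section 3 describes $\Gamma$ and
$X_b^2$ by a single atlas, and Section 4 proves the theorem.

\begin{rem}
The geometry of Section 3 is known. The equations for $\Gamma$ are due to
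Monthubert \cite{Mo2}; we follow the account in \cite[\S2.2]{CL}. That $X_b^2$
compactifies $\Gamma$ appears in \cite{Mo1,NWX}, and Debord and Skandalis
explain it by a general blow-up construction \cite[\S2.3.2]{DS}. It is classical
to describe Schwartz functions as flat functions on a compactification. The
infinitesimal form of our action is Melrose's lifting of $b$-vector fields to
$X_b^2$ \cite{Me}, and it is known that composition with a \emph{differential}
operator needs no triple space (see \cite[Appendix D]{KS}). Our contribution is
the use of the action itself in Lemma \ref{key}, for which we know no earlier
reference. Further results on Schwartz spaces of groupoids are in
\cite{LMN,Gu}.
\end{rem}

\section{The calculus of a differentiable groupoid}

\subsection{Kernels and convolution}\label{kernels}

Let $G$ be a longitudinally smooth groupoid with compact unit space. Its range
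map $r$ is locally a projection $(x,\eta)\mapsto x$, with $\eta$ in an open
subset of $\R^n$. We fix a smooth left invariant family of positive densities
on the fibers $G^x=r^{-1}(x)$. This trivializes the half-density bundle, so all
kernels will be scalar.

\begin{defi}
$I^m(G)$ is the space of distributions on $G$ conormal of order $m$ to the
units. They are smooth away from the units and, in coordinates $(x,\eta)$ for
which the units are $\{\eta=0\}$, have the form
$$\int e^{i\langle\eta,\xi\rangle}a(x,\eta,\xi)\,d\xi,$$
with $a$ a polyhomogeneous symbol of order $m$, smooth up to the boundary in
$x$. Those with compact support form $I_c^m(G)$, and
$I_c^\infty(G)=\bigcup_m I_c^m(G)$.
\end{defi}

Conormality depends only on the manifold and the submanifold
\cite[\S18.2]{Ho}. In particular $I_c^m(G)$ is stable under the involution
$\kappa^*(\gamma)=\overline{\kappa(\gamma^{-1})}$.

A kernel $\kappa\in I_c^\infty(G)$ restricts to a compactly supported
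distribution $\kappa^x$ on each $G^x$. For $f\in C^\infty(G)$, the convolution
products are
\begin{equation}\label{conv}
(\kappa*f)(z)=\big\langle\kappa^{r(z)},\,\gamma\mapsto f(\gamma^{-1}z)\big\rangle,
\qquad f*\kappa=(\kappa^**f^*)^*.
\end{equation}

The family $(\kappa^x)$ is smooth in the following sense. If $\kappa$ is
supported in one chart, and $F(\eta,p)$ is smooth in $\eta$ and in a parameter
$p$, then
\begin{equation}\label{param}
(x,p)\longmapsto\langle\kappa^x,F(\cdot,p)\rangle\quad\text{is smooth.}
\end{equation}
This is clear for smooth $\kappa$. Otherwise, after absorbing the density and a
cutoff in $\eta$ into $a$, the pairing is
$\int\big(\int e^{i\langle\eta,\xi\rangle}aF\,d\eta\big)d\xi$. By integration by
parts, the inner integral and its $(x,p)$-derivatives decrease rapidly in
$\xi$, locally uniformly in $(x,p)$.

\subsection{Rapid decay}

Let $\varphi:G\to\R^N$ be a smooth proper homomorphism.

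\begin{defi}[{\cite[\S2.2]{Mo1}}]
$\Sw^0(G)$ is the space of $f\in C^\infty(G)$ such that $P(\varphi)f$ is bounded
for every polynomial $P$. The Schwartz space $\Sw(G)$ consists of the
$f\in\Sw^0(G)$ for which $\kappa*f$ and $f*\kappa$ lie in $\Sw^0(G)$ for all
$\kappa\in I_c^\infty(G)$.
\end{defi}

\section{The groupoid and the stretched product}

\subsection{A compact space defined by equations}\label{atlas}

Give $[0,\infty]$ the two charts $\lambda$ and $1/\lambda$. Put
$$Z=\{(x,y,\lambda)\in X^2\times[0,\infty]^N:\
\rho_i(x)=\lambda_i\rho_i(y)\text{ for all }i\},$$
where for $\lambda_i=\infty$ the equation means $\rho_i(y)=0$. This set is
closed, hence compact. Let $L\subset Z$ be the closed subset where some
$\lambda_i$ is $0$ or $\infty$.

Write $u_i=\rho_i(x)$ and $v_i=\rho_i(y)$. Around a given point of $X^2$, take a
product chart $U$ whose coordinates include those $u_i$ and $v_i$ which vanish
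at the point, the other $u_i$ and $v_i$ being positive on $U$. Let $J$ be the
set of $i$ for which both vanish, and write the coordinates as
$((u_i,v_i)_{i\in J},w)$.

For $i\notin J$, the $i$-th equation gives $\lambda_i=u_i/v_i$, a smooth map
$U\to[0,\infty]$. For $i\in J$, it gives $u_i=\lambda_iv_i$ where
$\lambda_i<\infty$, and $v_i=\lambda_i^{-1}u_i$ where $\lambda_i>0$. So the part
of $Z$ over $U$ is covered by $2^{|J|}$ smooth graphs, with coordinates
\begin{equation}\label{charts}
w\quad\text{and, for each }i\in J,\quad
(v_i,\lambda_i)\ \text{ or }\ (u_i,\lambda_i^{-1}).
\end{equation}
These are restrictions of coordinates of $X^2\times[0,\infty]^N$. Hence they
make $Z$ a manifold with corners, and a map into $Z$ is smooth as soon as it is
smooth into $X^2\times[0,\infty]^N$. Each of these charts contains the whole
part of $Z\setminus L$ over $U$.

\subsection{Identification of the two spaces}

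\begin{prop}\label{ident}
We have $Z=X_b^2$, $L=\lb\cup\rb$ and $Z\setminus L=\Gamma(X)$, with
$$r(x,y,\lambda)=x,\quad s(x,y,\lambda)=y,\quad
(x,x',\mu)(x',y,\lambda)=(x,y,\mu\lambda).$$
The units $(x,x,1)$ form the lifted diagonal $\Delta_b$.
\end{prop}

\begin{proof}
We read both definitions over $U$. The space $X_b^2$ is $X^2$ blown up along the
$H_i\times H_i$. Over $U$ this blows up the origin of each quadrant
$(u_i,v_i)$, $i\in J$, and \eqref{charts} are the projective charts of that
blow-up. The lifts of $H_i\times X$ and $X\times H_i$, which make up $\lb$ and
$\rb$, are $\{\lambda_i=0\}$ and $\{\lambda_i=\infty\}$. The closure $\Delta_b$
of the interior diagonal is $\{(x,x,1)\}$.

The groupoid $\Gamma(X)$ of \cite[\S3]{Mo1} is the fiber product over $X^2$ of
one groupoid for each $H_i$, its \emph{puff}. The puff consists of
$(X\setminus H_i)^2$ and of the positive isomorphisms between normal lines of
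$H_i$. Using $d\rho_i$, such an isomorphism is a number
$\lambda_i\in\,]0,\infty[$, and these numbers multiply under composition. The
charts of the puff replace $(u_i,v_i)$ by $(v_i,\lambda_i)$, where
$u_i=\lambda_iv_i$. Over $U$, the factors with $i\in J$ thus modify disjoint
pairs of coordinates, while the others only delete $\{u_iv_i=0\}$. The fiber
product is therefore $Z\setminus L$, with the chart
$((v_i,\lambda_i)_{i\in J},w)$.
\end{proof}

The two theories also use the same densities. Fix a positive $b$-density $\nu$
on $X$: locally, a smooth positive density divided by $\prod\rho_i$. Center $U$
under a point of $\Gamma$, and use the chart $((u_i,\lambda_i^{-1})_{i\in J},w)$.
There $r$ is a projection whose fibers have no boundary, and
$|dv_i/v_i|=|d\lambda_i/\lambda_i|$ along the interior fibers. So $\nu(y)$
extends to a smooth family of positive densities on all the $\Gamma^x$, left
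invariant by continuity. We use this family in \S\ref{kernels}.

The resulting half-density $\nu(x)^{1/2}\nu(y)^{1/2}$ also trivializes Melrose's
$b$-half-densities on $X_b^2$, because
$$\Big|\frac{du_i\,dv_i}{u_iv_i}\Big|
=\Big|\frac{dv_i\,d\lambda_i}{v_i\lambda_i}\Big|
=\Big|\frac{du_i\,d\lambda_i}{u_i\lambda_i}\Big|.$$
In both theories, then, a scalar kernel $K$ stands for the operator
$g\mapsto\int K(\cdot,y)g(y)\nu(y)$ on the interior of $X$. Equalities of
kernel spaces are equalities of spaces of operators, and so respect
composition.

\section{The calculus on a manifold with corners}

\subsection{Decay on $\Gamma(X)$}

Put $\varphi(x,y,\lambda)=(\log\lambda_i)_i$ and
$|\varphi|=\max_i|\log\lambda_i|$. This is the homomorphism
$\Gamma\to\R^N$ which defines $\Sw(\Gamma)$ in \cite[\S4.1]{Mo1}. It is proper
because $Z$ is compact.

In a chart \eqref{charts}, $L$ is the union of the zero sets of certain
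coordinates: the $\lambda_i^{\pm1}$ with $i\in J$, and those $u_i$, $v_i$ which
occur in $w$. Each of them is $\lambda_i$ or $\lambda_i^{-1}$ up to a smooth
positive factor. Hence, near each point of $L$ and up to constant factors,
\begin{equation}\label{dist}
e^{-|\varphi|}=\min_i\min(\lambda_i,\lambda_i^{-1})
\asymp\operatorname{dist}(\,\cdot\,,L).
\end{equation}

\begin{defi}\label{sexp}
$\Se(\Gamma)$ is the space of $f\in C^\infty(\Gamma)$ such that, for each $U$,
every partial derivative of $f$ (of order $\geq0$) in the chart
$((v_i,\lambda_i)_{i\in J},w)$ is $O(e^{-k|\varphi|})$ for all $k$, uniformly
over compact subsets of $U$.
\end{defi}

\subsection{Comparison with the $b$-calculus}

By definition, $\Psi_b^m(X)$ consists of the kernels on $X_b^2$ which are
conormal of order $m$ to $\Delta_b$, with polyhomogeneous symbols, and
\emph{flat} on $\lb\cup\rb$: they vanish there with all their derivatives. The
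smooth ones form $\Psi_b^{-\infty}(X)$.

\begin{thm}[Monthubert]\label{theorem}
Let $X$ be a compact manifold with corners and $\Gamma=\Gamma(X)$. For every
order $m$:
\begin{enumerate}[\upshape(i)]
\item $I_c^m(\Gamma)$ is the space of kernels in $\Psi_b^m(X)$ which vanish near
$\lb\cup\rb$;
\item $\Psi_b^{-\infty}(X)=\Se(\Gamma)$ and
$\Psi_b^m(X)=I_c^m(\Gamma)+\Se(\Gamma)$;
\item $\Psi_b^{-\infty}(X)\subset\Sw(\Gamma)$, so that
$\Psi_b^m(X)\subset I_c^m(\Gamma)+\Sw(\Gamma)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of {\upshape(i)} and {\upshape(ii)}]
By Proposition \ref{ident}, conormality is the same condition on both sides.
A closed subset of $Z$ is a compact subset of $\Gamma$ exactly when it misses
$L$. This proves (i).

Take $\chi\in C_c^\infty(\Gamma)$ equal to $1$ near the units. The decomposition
$K=\chi K+(1-\chi)K$ gives $\Psi_b^m(X)=I_c^m(\Gamma)+\Psi_b^{-\infty}(X)$. It
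remains to identify the last space.

The charts \eqref{charts} over $U$ are related by the involutions
$(v,\lambda)\mapsto(\lambda v,\lambda^{-1})$. Their derivatives are polynomials
in $\lambda^{\pm1}$ and the bounded variable $v$, so they are bounded by
multiples of powers of $e^{|\varphi|}$. By the chain rule, the estimates of
Definition \ref{sexp} may be read in any of these charts. If $f$ satisfies
them, all its derivatives tend to $0$ at $L$, so its extension by zero is
smooth and flat on $L$. Conversely, if $f\in C^\infty(Z)$ is flat on $L$,
Taylor's formula and \eqref{dist} give the estimates near each point of $Z$ over
$U$. By compactness they are uniform over compact subsets of $U$.
\end{proof}

For (iii), vanishing to first order is already enough.

\begin{lem}\label{key}
The space $\V$ of smooth functions on $Z$ which vanish on $L$ is contained in
$\Sw(\Gamma)$.
\end{lem}

\begin{proof}
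By \eqref{dist} and the compactness of $Z$, each $f\in\V$ is
$O(e^{-|\varphi|})$. Thus $\V\subset\Sw^0(\Gamma)$, and it suffices to show that
$\kappa*f$ and $f*\kappa$ lie in $\V$ for $\kappa\in I_c^\infty(\Gamma)$.

For $\gamma=(x,x',\mu)\in\Gamma$ and any $z=(x,y,\lambda)\in Z$, set $r(z)=x$ and
$$\gamma^{-1}z=(x',y,\lambda/\mu)\in Z .$$
This extends the product of $\Gamma$. Division is a smooth map
$[0,\infty]\times\,]0,\infty[\,\to[0,\infty]$ which fixes $0$ and $\infty$. So
$\gamma^{-1}z$ is smooth in $(\gamma,z)$, and lies in $L$ whenever $z$ does.

Formula \eqref{conv} now defines $(\kappa*f)(z)$ for every $z\in Z$. To see that
it is smooth, use a partition of unity to assume that $\kappa$ is supported in
one product chart $\gamma=\gamma(x,\eta)$, and apply \eqref{param} to
$F(\eta,z)=f(\gamma(r(z),\eta)^{-1}z)$. For $z\in L$ the test function
$\gamma\mapsto f(\gamma^{-1}z)$ is identically zero. Hence $\kappa*f\in\V$.

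Finally, inversion extends to the diffeomorphism
$(x,y,\lambda)\mapsto(y,x,\lambda^{-1})$ of $Z$, which preserves $L$. So
$\V^*=\V$, and $f*\kappa=(\kappa^**f^*)^*\in\V$.
\end{proof}

Since $\Psi_b^{-\infty}(X)\subset\V$, this proves (iii) and completes the proof
of Theorem \ref{theorem}.

\begin{rem}
If $\partial X\neq\emptyset$, neither inclusion in \eqref{main} is an equality.
The function $\beta=\prod_i\lambda_i(1+\lambda_i)^{-2}$ lies in $\V$, hence in
$\Sw(\Gamma)$, but is not flat on $L$. The function $e^{-1/\beta}$ is flat on $L$
but does not have compact support in $\Gamma$. The coincidence of the two
calculi therefore has to be understood as in Theorem \ref{theorem}. Nor can the
derivatives be omitted from Definition \ref{sexp}: the function
$e^{-1/\beta}\sin(e^{1/\beta})$ is $O(e^{-k|\varphi|})$ for all $k$, but does not
extend smoothly to $Z$.
\end{rem}

\end{document}
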